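# The Riemann–Hilbert problem for the fourth-order dispersive nonlinear Schrödinger equation on the half-line: solvability of the global relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fokas method represents half-line solutions of the fourth-order dispersive nonlinear Schrödinger (FODNLS) equation through a Riemann–Hilbert (RH) problem built from four boundary values, of which only two can be prescribed. We prove that the global relation determines the other two. For smooth compatible data of any size, it has exactly one solution before a maximal time, and this time is finite only if the mass becomes unbounded. The RH problem then gives the unique solution of the initial-boundary value problem, with no assumption on the zeros of the spectral functions. These results hold for every even-order equation of the nonlinear Schrödinger hierarchy. In the defocusing case the maximal time is always infinite. For the focusing FODNLS equation it is infinite when $u(0,t)=0$, and for general data it tends to infinity as the fourth-order coefficient decreases to zero.

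## 1. Introduction

The inverse scattering transform solves initial value problems for integrable equations. Fokas [1] extended it to initial-boundary value problems (IBVPs), and Fokas, Its and Sung [2] carried out the extension for the nonlinear Schrödinger (NLS) equation. The resulting RH problem involves more boundary values than can be prescribed, and these values are linked by the global relation. For the NLS equation and some other equations of low order, this relation has been reduced to nonlinear integral equations for the unknown values [3, 4, 5].

This paper concerns the FODNLS, or Lakshmanan–Porsezian–Daniel, equation [6]

$$iu_t+u_{xx}+2\sigma|u|^2u+\gamma\big[u_{xxxx}+\sigma(8|u|^2u_{xx}+2u^2\bar u_{xx}+6\bar uu_x^2+4u|u_x|^2)+6|u|^4u\big]=0\tag{1.1}$$

on $x>0$. Here $\gamma\ne0$ is real, $\sigma=1$ is the focusing case and $\sigma=-1$ is the defocusing case. In models of short optical pulses and of Heisenberg spin chains, $\gamma$ is small and positive.

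Hu, Zhang, Li and Zhang [7] derived the RH problem and the global relation for (1.1) with $\sigma=1$. Their theorem takes $u,u_x,u_{xx},u_{xxx}$ at $x=0$ as given, and assumes that the spectral functions have finitely many zeros, all simple. It leaves open whether admissible boundary values exist and whether they are unique.

Existence results on the half-line are known for higher-order Schrödinger equations whose nonlinearity contains no derivatives [8, 9, 10]. In particular, Özsarı and Yolcu [8] proved global existence for the defocusing biharmonic equation up to cubic powers. These results do not cover (1.1). Xia [11] constructed integrable boundary conditions and soliton solutions for the NLS hierarchy, but those conditions do not allow arbitrary boundary data.

We treat every equation of even order $2n$ in the NLS hierarchy, with $u,\dots,\partial_x^{n-1}u$ prescribed at $x=0$, and prove the following.

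1. There is a time $T^*\in(0,\infty]$ such that the global relation on $[0,T]$ has exactly one solution if $T<T^*$, and none otherwise. If $T^*<\infty$, the mass is unbounded.
2. For $T<T^*$, the RH problem gives the unique solution of the IBVP, without spectral assumptions.
3. In the defocusing case $T^*=\infty$ for all data.
4. In the focusing case $T^*=\infty$ if $u,\dots,\partial_x^{n-2}u$ vanish at $x=0$. For (1.1) with general data, $T^*\to\infty$ as $\gamma\downarrow0$.

For $n=1$, global existence goes back to Carroll and Bu [12]. To our knowledge the results are new for every $n\ge2$.

Section 2 contains the spectral analysis and a uniqueness theorem for the global relation. Section 3 constructs the unknown boundary values. Section 4 gives the main theorems, and Section 5 concludes.

## 2. The spectral analysis

Let $\mathcal S$ be the Schwartz class on $[0,\infty)$. A *solution on $[0,T]$* always belongs to $C^\infty([0,T];\mathcal S)$. We write $\|\cdot\|$ and $\|\cdot\|_s$ for the $L^2$ and $H^s$ norms in $x$, and $[G]_k$ for the $k$-th column of $G$. We also put

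$$\langle f,g\rangle=\operatorname{Re}\int_0^\infty f\bar g\,dx,\qquad D=\tfrac i2\partial_x,\qquad f^*(\zeta)=\overline{f(\bar\zeta)},\qquad e_2=(0,1)^T.$$

The quantities $\partial_x^ju$ and $\partial_x^j\bar u$ have *order* $j$ and *weight* $j+1$. Weights add in products.

### 2.1. The Lax pair and the conservation laws

We recall the standard description of the hierarchy [13, Part I]. Let

$$\Lambda=\operatorname{diag}(1,-1),\qquad P=\begin{pmatrix}0&u\\-\sigma\bar u&0\end{pmatrix}.$$

There is a unique formal series $W=\Lambda+\sum_{k\ge1}W_k\zeta^{-k}$ with $W_x=[-i\zeta\Lambda+P,W]$ and $W^2=I$. Each $W_k$ is a differential polynomial of weight $k$, and $\beta_{k+1}:=(W_{k+1})_{12}$ equals $iD^ku$ plus nonlinear terms.

Fix a real polynomial $\theta(\zeta)=\sum\theta_k\zeta^k$ of degree $2n\ge2$, and let $V$ be the polynomial part of $i\theta W$. The Lax pair

$$\Psi_x=(-i\zeta\Lambda+P)\Psi,\qquad \Psi_t=V\Psi\tag{2.1}$$

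has the compatibility condition

$$u_t=2\sum_k\theta_k\beta_{k+1}=2i\theta(D)u+\text{nonlinear terms}.\tag{2.2}$$

One finds that $4i\beta_3=u_{xx}+2\sigma|u|^2u$ and that $-16i\beta_5$ is the square bracket in (1.1). Thus (1.1) is the case $\theta=8\gamma\zeta^4-2\zeta^2$.

For each $k\ge0$ there is a real differential polynomial $h_k$ of weight $k+2$, invariant under $u\mapsto e^{ic}u$, with $\delta h_k/\delta\bar u=-i\beta_{k+1}$. Along (2.2) it satisfies $\partial_th_k+\partial_xJ_k=0$ for a differential polynomial $J_k$ without constant term. Hence

$$I_k:=\int_0^\infty h_k\,dx\qquad\text{satisfies}\qquad \frac{dI_k}{dt}=J_k(0,t).\tag{2.3}$$

By adding total derivatives we normalize

$$h_{2m}=|D^mu|^2+\cdots,\qquad h_{2m+1}=\operatorname{Re}\big(D^{m+1}u\,\overline{D^mu}\big)+\cdots.$$

The omitted terms of $h_k$ have degree at least four, so they contain at most $k-2$ derivatives. We arrange that their order is at most $\lceil k/2\rceil-1$. The mass is $I_0=\|u\|^2$.

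Every monomial of $J_k$ then has even degree, weight at most $k+2n+1$ and order at most $\lceil k/2\rceil+2n-1$. If $D^au\,\overline{D^bu}$ is represented by $\xi^a\eta^b$, the linear part of (2.2) gives

$$(\text{quadratic part of }J_k)=(\text{quadratic part of }h_k)\cdot\frac{\theta(\xi)-\theta(\eta)}{\xi-\eta}.\tag{2.4}$$

### 2.2. The analytic and bounded eigenfunctions

Put $\omega=\zeta x-\theta t$ and $\Psi=Ge^{-i\omega\Lambda}$, and write $e^{c\hat\Lambda}A=e^{c\Lambda}Ae^{-c\Lambda}$. Given a solution on $[0,T]$, define $G_1,G_2,G_3$ as in [2, 7] by the normalizations $G=I$ at $(0,0)$, at $(0,T)$ and at $x=\infty$, respectively. These matrices have determinant one, and $G_1,G_2$ are entire in $\zeta$. Column by column,

$$G_3=G_1e^{-i\omega\hat\Lambda}\begin{pmatrix}y^*&z\\-\sigma z^*&y\end{pmatrix},\qquad G_2=G_1e^{-i\omega\hat\Lambda}\begin{pmatrix}Y^*&Z\\-\sigma Z^*&Y\end{pmatrix},\tag{2.5}$$

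where $(z,y)^T=[G_3]_2(0,0,\zeta)$ and $(Z,Y)^T=[G_2]_2(0,0,\zeta)$. The Jost column $[G_3]_2$ is analytic in the upper half-plane and has the classical asymptotics

$$[G_3]_2=e_2+O(\zeta^{-1}),\qquad (G_3)_{12}=\frac u{2i\zeta}+O(\zeta^{-2}),\qquad \operatorname{Im}\zeta\ge0.\tag{2.6}$$

The spectral functions can be defined without a solution. The functions $y,z$ depend only on $u_0=u(\cdot,0)$. For any $v=(v_0,\dots,v_{2n-1})\in C^\infty([0,T];\mathbb C^{2n})$, replace $\partial_x^ju$ by $v_j(t)$ in $V$ and consider

$$\chi_t=(V+i\theta)\chi .\tag{2.7}$$

Then $(Z,Y)^T$ is the value at $t=0$ of the solution with $\chi(T)=e_2$.

**Proposition 2.1.** *The following statements hold for large $|\zeta|$, uniformly on $[0,T]$.*

(a) *If $\operatorname{Im}\theta\le0$, a solution of (2.7) that equals $e_2+O(\zeta^{-1})$ at $t=T$ does so for all $t$. If $\operatorname{Im}\theta\ge0$, the same holds with $t=0$ in place of $t=T$.*

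(b) *If $\operatorname{Im}\theta\le0$, there is a solution with $\partial_t^k(\chi-e_2)=O(\zeta^{-1})$ for $0\le k\le4$.*

**Proof.** We have $V_{11}=i\theta+O(\zeta^{2n-2})$ and $V_{12},V_{21}=O(\zeta^{2n-1})$. The Riccati equation $m_t=V_{12}+2V_{11}m-V_{21}m^2$ therefore determines recursively a formal series $m=O(\zeta^{-1})$ with smooth coefficients.

Put $\kappa=V_{11}-V_{21}m-i\theta=O(\zeta^{2n-2})$. Since $V=i\theta W+O(\zeta^{-1})$ and $W^2=I$,

$$(i\theta+\kappa)^2=V_{11}^2+V_{12}V_{21}-V_{21}m_t=-\theta^2+O(\zeta^{2n-1}).$$

Hence $\kappa=O(\zeta^{-1})$, and $(m,1)^T\exp(-\int_0^t\kappa)$ is a formal solution of (2.7). Complete it to a matrix by the symmetry in (2.5), and truncate the series. This gives $F=I+O(\zeta^{-1})$ with $F_t-VF+i\theta F\Lambda=O(\zeta^{-8n-1})$, and both estimates may be differentiated in $t$.

The substitution $\chi=F\eta$ gives

$$\eta_t=\big(\operatorname{diag}(2i\theta,0)+O(\zeta^{-8n-1})\big)\eta.$$

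In the directions stated in (a), the corresponding Volterra equation has a bounded exponential kernel, and (a) follows. For (b), take $\eta(T)=e_2$. Differentiating the equation gives $\partial_t^k(\eta-e_2)=O(\zeta^{2nk-8n-1})$. ∎

The same argument applies to the $x$-equation, with $-\zeta$ in place of $\theta$. Hence, for $\operatorname{Im}\zeta\le0$,

$$[G_1]_2=e_2+O(\zeta^{-1})\ \text{ if }\operatorname{Im}\theta\ge0,\qquad [G_2]_2=e_2+O(\zeta^{-1})\ \text{ if }\operatorname{Im}\theta\le0.\tag{2.8}$$

The estimates for the first columns follow by symmetry.

### 2.3. The basic Riemann–Hilbert problem

We avoid assumptions on zeros by inserting a large circle, a device due to Zhou [14]; see also [15].

Let $\rho=yY^*+\sigma zZ^*$. By (2.6) and Proposition 2.1, we can choose $r$ so large that for $|\zeta|\ge r$ and $\operatorname{Im}\zeta\ge0$ we have $\theta'\neq0$ and $y\ne0$, and also $\rho\ne0$ when $\operatorname{Im}\theta\ge0$. Let $L_0=\{|\zeta|<r\}$. Let $L_1,\dots,L_4$ be the subsets of $\{|\zeta|>r\}$ on which $(\operatorname{Im}\zeta,\operatorname{Im}\theta)$ has the signs $(+,-)$, $(+,+)$, $(-,-)$ and $(-,+)$, respectively. Define $S_0=I$ and

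$$S_1=\begin{pmatrix}1/y&z\\0&y\end{pmatrix},\quad S_2=\begin{pmatrix}Y^*/\rho&z\\-\sigma Z^*/\rho&y\end{pmatrix},\quad S_3=\begin{pmatrix}y^*&Z/\rho^*\\-\sigma z^*&Y/\rho^*\end{pmatrix},\quad S_4=\begin{pmatrix}y^*&0\\-\sigma z^*&1/y^*\end{pmatrix}.$$

The RH problem is to find $M(x,t,\zeta)$ whose restriction $M_j$ to each $L_j$ is analytic and continuous up to the boundary, such that

$$M_k=M_j\,e^{-i\omega\hat\Lambda}(S_j^{-1}S_k)\ \text{ on }\partial L_j\cap\partial L_k,\qquad M=I+O(\zeta^{-1})\ \text{ as }\zeta\to\infty.\tag{2.9}$$

**Proposition 2.2.** *If the spectral functions come from a solution $u$ on $[0,T]$, then (2.9) has a unique solution for all $x\ge0$ and $0\le t\le T$, and*

$$u(x,t)=2i\lim_{\zeta\to\infty,\ \operatorname{Im}\zeta>0}\zeta\,(M(x,t,\zeta))_{12}.\tag{2.10}$$

**Proof.** Put $M_j=G_1e^{-i\omega\hat\Lambda}S_j$. The jump conditions hold and $\det M=1$. By (2.5), the matrices $M_1,\dots,M_4$ are

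$$\big([G_1]_1/y,\,[G_3]_2\big),\quad \big([G_2]_1/\rho,\,[G_3]_2\big),\quad \big([G_3]_1,\,[G_2]_2/\rho^*\big),\quad \big([G_3]_1,\,[G_1]_2/y^*\big).$$

The normalization and (2.10) follow from (2.6) and (2.8). If $\tilde M$ is another solution, then $\tilde MM^{-1}$ is entire and tends to $I$, so $\tilde M=M$. ∎

### 2.4. The global relation

We say that $(u_0,v)$ satisfies the *global relation on $[0,T]$* if

$$e^{2i\theta(\zeta)T}\big(Y(\zeta)z(\zeta)-Z(\zeta)y(\zeta)\big)\quad\text{is bounded in }L_1.\tag{2.11}$$

The determinant of two solutions of (2.7) is a multiple of $e^{2i\theta t}$. So if $v$ is the vector of boundary values of a solution, the function in (2.11) equals $(G_3)_{12}(0,T,\zeta)$, and the global relation holds.

The next proof combines the use of several roots of the dispersion relation, as in [4, 5], with a Wronskian argument of local Borg–Marchenko type [16].

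**Theorem 2.3.** *Let $(u_0,v)$ and $(u_0,\tilde v)$ satisfy the global relation on $[0,T]$ and on $[0,\tilde T]$, respectively, where $T\le\tilde T$. If $v_j=\tilde v_j$ on $[0,T]$ for $j<n$, then $v=\tilde v$ on $[0,T]$.*

**Proof.** Let $\chi,\tilde\chi$ be the solutions given by Proposition 2.1(b), and let $\zeta\in L_1$ be large. The determinant of $\chi$ and the solution defining $(Z,Y)^T$ is bounded at $t=T$. Hence $\chi_1(0)/\chi_2(0)=Z/Y+O(e^{-2i\theta T})$. By (2.11) this ratio equals $z/y+O(e^{-2i\theta T})$. The same holds for $\tilde\chi$, so $\det(\chi,\tilde\chi)(0)=O(e^{-2i\theta T})$. Integrating the derivative of $e^{-2i\theta t}\det(\chi,\tilde\chi)$ gives

$$\int_0^Te^{-2i\theta t}\det\big((V-\tilde V)\chi,\tilde\chi\big)\,dt=O(e^{-2i\theta T}).\tag{2.12}$$

Put $f_j=(i/2)^j(v_j-\tilde v_j)$. The coefficient of $\zeta^l$ in $V$ has weight at most $2n-l$. The linear terms of maximal weight are off-diagonal, and in $V_{12}$ they are $-\theta_{2n}\zeta^{2n-1-j}D^ju$. Therefore

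$$\det\big((V-\tilde V)\chi,\tilde\chi\big)=\sum_{j=n}^{2n-1}\zeta^{2n-1-j}\Big(-\theta_{2n}f_j+\zeta^{-1}(c_jf_j+\tilde c_j\bar f_j)\Big),\tag{2.13}$$

where $c_j(t,\zeta)$ and $\tilde c_j(t,\zeta)$ are bounded together with four $t$-derivatives.

Let $\lambda=\alpha+i\tau$ with $\alpha$ large, and put $\hat f(\lambda)=\int_0^Te^{-\lambda t}f\,dt$. The equation $2i\theta(\zeta)=\lambda$ has no real roots. Letting $\lambda\to+\infty$ shows that exactly $n$ roots $\zeta_1,\dots,\zeta_n$ lie in the upper half-plane. They lie in $L_1$, and their moduli and mutual distances are comparable to $|\lambda|^{1/(2n)}$.

Evaluate (2.12) at each $\zeta_k$, divide by $\zeta_k^{4n}$, and invert the resulting Vandermonde matrix. With $a_j=1+\frac{j+1}{2n}\le2$, we obtain

$$\sum_j\frac{|\hat f_j(\lambda)|}{|\lambda|^{a_j}}\le C\alpha^{-1/(2n)}\sum_{j,k}\frac{|R_{jk}(\lambda)|}{|\lambda|^{a_j}}+\frac{Ce^{-\alpha T}}{|\lambda|^2},\tag{2.14}$$

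where $R_{jk}=\int_0^Te^{-\lambda t}(c_jf_j+\tilde c_j\bar f_j)\big|_{\zeta=\zeta_k}dt$.

Extend $c_j,\tilde c_j$ to functions of $t\in\mathbb R$ with fixed compact support and bounded $C^4$ norms. The convolution theorem gives

$$|R_{jk}(\alpha+i\tau)|\le C\int_{\mathbb R}\frac{|\hat f_j(\alpha+i\tau')|+|\hat f_j(\alpha-i\tau')|}{(1+|\tau-\tau'|)^4}\,d\tau'.$$

Since $|\alpha+i\tau'|\le|\alpha+i\tau|(1+|\tau-\tau'|)$ and $a_j\le2$, Young's inequality yields

$$\big\||\lambda|^{-a_j}R_{jk}\big\|_{L^2(d\tau)}\le C\big\||\lambda|^{-a_j}\hat f_j\big\|_{L^2(d\tau)},$$

with $C$ independent of $\alpha$. For large $\alpha$ we can thus absorb the first term on the right of (2.14) in $L^2(d\tau)$. It follows that $\|\lambda^{-2}\hat f_j\|_{L^2(d\tau)}\le Ce^{-\alpha T}$.

By Plancherel's theorem, $F_j(t)=\int_0^t(t-t')f_j(t')\,dt'$ satisfies $\int_0^Te^{2\alpha(T-t)}|F_j|^2dt\le C$. Letting $\alpha\to\infty$ gives $F_j=0$, and so $f_j=0$. ∎

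## 3. The unknown boundary values

The spectral functions $Y,Z$ require $v_n,\dots,v_{2n-1}$. We construct these from the IBVP for (2.2) with the conditions

$$u(x,0)=u_0(x),\qquad \partial_x^ju(0,t)=v_j(t)\quad(0\le j<n).\tag{3.1}$$

**Definition 3.1.** Let $u_0\in\mathcal S$ and $v_0,\dots,v_{n-1}\in C^\infty([0,\infty))$. Let $u^{(k)}\in\mathcal S$ be the value of $\partial_t^ku(\cdot,0)$ computed from $u_0$ by differentiating (2.2). The data are *compatible* if $\partial_x^ju^{(k)}(0)=\partial_t^kv_j(0)$ for all $k\ge0$ and $j<n$.

Compatibility is necessary for a solution to exist, and we assume it from now on. Unless stated otherwise, constants may depend on $\theta$, on the data and on a fixed finite time interval.

### 3.1. Local existence

The Hamiltonian $\mathcal H=\sum\theta_kI_k$ is a continuous polynomial on $H^n$. The weak form of (2.2) is

$$\langle-iu_t,\varphi\rangle=\mathcal H'(u)\varphi,\qquad\varphi\in H^n_0.\tag{3.2}$$

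On bounded subsets of $H^n$,

$$\mathcal H''(u)(\varphi,\varphi)=2\theta_{2n}\|D^n\varphi\|^2+O(\|\varphi\|_n\|\varphi\|_{n-1}).\tag{3.3}$$

**Proposition 3.2.** *Problem (2.2), (3.1) has a solution on some interval $[0,T]$, and at most one on any such interval. A solution on a bounded interval $[0,T)$ whose Sobolev norms are all bounded extends beyond $T$.*

**Proof.** *An energy inequality.* Let $\mathcal V\subset H^n_0$ be a complex subspace. Let $\mathcal B(t)$ be symmetric real-bilinear forms that satisfy the estimate (3.3), with $\mathcal B$ and $\mathcal B_t$ bounded on $H^n_0$. Suppose that $w(t)\in\mathcal V$, $w(0)=0$ and

$$\langle-iw_t,\varphi\rangle=\mathcal B(w,\varphi)+f(\varphi),\qquad\varphi\in\mathcal V.\tag{3.4}$$

The choices $\varphi=w_t$ and $\varphi=-iw$ give

$$\frac d{dt}\Big(\tfrac12\mathcal B(w,w)+f(w)\Big)=\tfrac12\mathcal B_t(w,w)+f_t(w),\qquad \frac d{dt}\|w\|^2\lesssim\|w\|_n^2+\|f\|_{-n}^2.$$

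By (3.3) and interpolation,

$$\|w(t)\|_n^2\lesssim\|f(t)\|_{-n}^2+\int_0^t\big(\|w\|_n^2+\|f\|_{-n}^2+\|f_t\|_{-n}^2\big)dt'.\tag{3.5}$$

*Uniqueness.* The difference $w=u-\tilde u$ of two solutions satisfies (3.4) with $f=0$ and $\mathcal B=\int_0^1\mathcal H''(\tilde u+cw)\,dc$. Gronwall's inequality gives $w=0$.

*Existence.* By Borel's lemma there is $\ell\in C^\infty([0,1];\mathcal S)$ with $\partial_t^k\ell(0)=u^{(k)}$ for all $k$. By compatibility, after adding a function that is flat at $t=0$, we may assume that $\ell$ satisfies (3.1).

Let $\mathcal V\subset C_c^\infty(0,\infty)$ be finite-dimensional. Solve (3.2) for test functions in $\mathcal V$, with $u=\ell+w$, $w(t)\in\mathcal V$ and $w(0)=0$. This is a smooth ordinary differential equation. Its solution is flat at $t=0$, since $\ell$ solves (2.2) to infinite order there.

For $k\ge1$, the function $\partial_t^kw$ satisfies (3.4) with $\mathcal B=\mathcal H''(u)$ and a functional $f_k$ that involves only $\ell$ and $w,\dots,\partial_t^{k-1}w$. Moreover $f_1(0)=0$. As long as $\|w\|_n+\|w_t\|_n\le1$, both $\mathcal B_t$ and $\partial_tf_1$ are bounded, so (3.5) gives $\|w_t\|_n^2\lesssim t$. The assumed bound therefore persists on an interval $[0,T]$ independent of $\mathcal V$.

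For $k\ge2$, induction shows that $f_k$ is bounded and $\|\partial_tf_k\|_{-n}\lesssim1+\|\partial_t^kw\|_n$. Then (3.5) bounds $\partial_t^kw$ on the same interval.

Let $\mathcal V$ increase to a dense subspace of $H_0^n$. A subsequence converges weakly, with all time derivatives, and its $x$-derivatives of order less than $n$ converge locally uniformly. Since $D^nu$ enters $\mathcal H'(u)$ linearly, the limit $u\in C^\infty([0,T];H^n)$ solves (3.2).

For $s\ge n$, the equation expresses $D^{2n}u$ through $u_t$ and a polynomial map from $H^s$ to $H^{s-2n+1}$. By induction, $u\in C^\infty([0,T];H^s)$ for all $s$.

*Decay and extension.* Suppose that all Sobolev norms are bounded, and that $\|(1+x)^aD^ju\|$ is bounded for all $j$. The latter holds for $a=0$. Multiply $\partial_t|u|^2+\partial_xJ_0=0$ by $\min(1+x,R)^{2a+1}$, integrate, and let $R\to\infty$. Each monomial of $J_0$ has at least two factors, so $\|(1+x)^{a+1/2}u\|$ is bounded. Interpolation with the Sobolev norms bounds $\|(1+x)^{a+1/4}D^ju\|$ for all $j$.

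Thus all Schwartz seminorms of $u$, and by (2.2) those of its time derivatives, are bounded. Hence $u\in C^\infty([0,T];\mathcal S)$. The data at time $T$ are compatible, so the solution continues. ∎

Let $[0,T^*)$ be the maximal interval of existence.

### 3.2. The continuation criterion

Momentum identities were used to control unknown boundary values in [8, 12]. Here we combine $n$ conservation laws so that the leading part of the total flux is definite.

For $j=2nl+a$ with $0\le a<2n$, put

$$q_j=(2i\theta_{2n})^{-l}\,\partial_t^lD^au(0,t),$$

and give $q_j$ the weight $j+1$. We call $q_j$ and $\bar q_j$ *known* if $a<n$, and *unknown* otherwise. Known variables are derivatives of the data, so they are bounded.

By (2.2), $D^ju(0,t)-q_j$ is a polynomial of weight at most $j+1$ in variables of lower index, and its linear terms have weight at most $j$. Rewriting $J_k(0,t)$ in the $q_j$ therefore preserves the bounds on weight and order, the parity of the degree, and the quadratic part of weight $k+2n+1$.

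Let $s=2np+n$ with an integer $p\ge0$. We use $k=2s$ and

$$k=k_m:=2(s-n+m)+1,\qquad 0\le m<n.$$

These fluxes contain $q_j$ only for $j\le s+2n-1$, so their unknown variables have $l\le p$. The *principal part* of $J_k$ is the sum of its quadratic terms of weight $k+2n+1$ in which both factors are unknown.

The variables $q_{s-n},\dots,q_{s-1}$ and $q_{s+n},\dots,q_{s+2n-1}$ are known. So by (2.4) the principal part of $J_{2s}$ vanishes, and that of $J_{k_m}$ is $\theta_{2n}\Pi_m$, where

$$\Pi_m=\sum_{a+b=2m,\ 0\le a,b<n}q_{s+a}\bar q_{s+b}.$$

For every $K>0$,

$$\sum_{m=0}^{n-1}\frac{2K^{-2m}}{2m+1}\,\Pi_m=\int_{-1}^1\Big|\sum_{a=0}^{n-1}K^{-a}q_{s+a}\xi^a\Big|^2d\xi\ \ge\ c_n\sum_{a=0}^{n-1}K^{-2a}|q_{s+a}|^2,\tag{3.6}$$

with $c_n>0$.

**Proposition 3.3.** *If $T^*<\infty$, then $\sup_{t<T^*}\|u(t)\|=\infty$.*

**Proof.** Suppose that $T^*<\infty$ and that $\|u\|$ is bounded. Fix $p\ge8n$. For $T^*/2\le\tau<T^*$, put

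$$K=1+\sup_{[0,\tau]}\|D^su\|^{1/s},\qquad N=1+\sum_{a=0}^{n-1}K^{-(s+a-n+1/2)}\|q_{s+a}\|_{L^2(0,\tau)}.$$

The constants below do not depend on $\tau$. Interpolation gives $\|D^ju\|\lesssim K^j$ for $j\le s$, and $\|D^ju\|_{L^\infty}\lesssim K^{j+1/2}$ for $j<s$. Hence

$$|I_k|\lesssim K^k\quad(k\le2s),\qquad I_{2s}=\|D^su\|^2+O(K^{2s-1}).\tag{3.7}$$

For an unknown $q_j$ with $j=2nl+a$ and $l\le p$, apply the Gagliardo–Nirenberg inequality in time between $q_a\in L^\infty$ and $\partial_t^pq_a\in L^2$. This gives

$$\|q_j\|_{L^{2p/l}(0,\tau)}\lesssim K^{j+1/2}(NK^{-n})^{l/p}.\tag{3.8}$$

Consider a monomial of $J_k$, where $k=2s$ or $k=k_m$. Suppose that it has $d\ge1$ unknown factors, of total weight $k+2n+1-e$, which carry $\nu$ time derivatives in all.

We claim that $\nu\le2p$. Otherwise $d\ge3$, and the weight would be at least $2n(2p+1)+3(n+1)$, which exceeds $2s+2n+1$. Hölder's inequality and (3.8) therefore bound the $L^1(0,\tau)$ norm of the monomial by

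$$CN^2K^{\,k+2n+1-e-d/2-n\nu/p}.$$

Each unknown factor has weight at most $2n(l+1)$, so $\nu\ge\frac{k+2n+1-e}{2n}-d$. Since $k\ge4np$, the exponent of $K$ is at most

$$k+1-e\Big(1-\frac1{2p}\Big)-d\Big(\frac12-\frac np\Big)\le k+1-\frac{15}{16}e-\frac38d.$$

Outside the principal part we have $d\ge3$ or $e\ge1$, so the exponent is at most $k-\frac18$. Monomials with $d=0$ are bounded. Thus $J_k$ differs from its principal part by $O(N^2K^{k-1/8})$ in $L^1(0,\tau)$.

Integrate (2.3) for each $k=k_m$, divide by $K^{k_m}$, and apply (3.6) and (3.7). The result is $N^2\lesssim1+N^2K^{-1/8}$, so $N\lesssim1$ whenever $K$ is large. In that case (2.3) for $k=2s$, together with (3.7), gives $K^{2s}\lesssim K^{2s-1/8}$.

Hence $K$ stays bounded as $\tau\uparrow T^*$. Since $p$ can be arbitrarily large, all Sobolev norms are bounded. This contradicts Proposition 3.2. ∎

### 3.3. The defocusing case

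For a potential $\tilde u$ on the whole line, let $\tilde I_k=\int_{\mathbb R}h_k\,dx$. The next lemma recovers pointwise values from spectral data, in the spirit of the trace formula of Deift and Trubowitz [17].

**Lemma 3.4.** *Let $\sigma=-1$ and $\tilde u\in H^n(\mathbb R)$. Then $\tilde I_{2n}\ge0$, and*

$$|\tilde I_k|\le\tilde I_0^{\,1-k/(2n)}\tilde I_{2n}^{\,k/(2n)}\quad(k\le2n),\qquad\|D^j\tilde u\|_{L^\infty}\le C_n\tilde I_{2n}^{\,(j+1)/(2n+1)}\quad(j<n).$$

**Proof.** By density we may assume that $\tilde u\in C_c^\infty(\mathbb R)$. Let $\Psi^\pm$ be the solutions of the $x$-equation in (2.1) that equal $e^{i\zeta x}e_2$ near $\pm\infty$, and let $b=\det(\Psi^+,\Psi^-)$. The Zakharov–Shabat trace identities [13, Part I, Ch. I] read, in our normalization,

$$\tilde I_k=\frac1\pi\int_{\mathbb R}\zeta^k\log\big(1+|b(\zeta)|^2\big)d\zeta.\tag{3.9}$$

Together with Hölder's inequality, they give the first two assertions.

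Put $m^\pm=\Psi_1^\pm/\Psi_2^\pm$. The identity $\partial_x(|\Psi_2|^2-|\Psi_1|^2)=-2\operatorname{Im}\zeta\,|\Psi|^2$ shows that $m^\pm$ is analytic and bounded by one for $\pm\operatorname{Im}\zeta\ge0$. It also shows that $|\Psi_2^\pm|\ge1$ for real $\zeta$. Thus, on the real axis,

$$|m^+-m^-|^2\le\min(4,|b|^2)\lesssim\log(1+|b|^2).$$

In their closed half-planes, $m^+$ and $m^-$ have the same asymptotic series $\sum_{k\ge1} m_k\zeta^{-k}$, namely the formal solution of $m_x=\tilde u-2i\zeta m-\bar{\tilde u}m^2$. Cauchy's theorem therefore gives

$$m_{j+1}=-\frac1{2\pi i}\int_{\mathbb R}\zeta^j(m^+-m^-)\,d\zeta.$$

Split this integral at $|\zeta|=K:=\tilde I_{2n}^{1/(2n+1)}$. For $j<n$, the Cauchy–Schwarz inequality and (3.9) give

$$|m_{j+1}|\lesssim K^{j+1}+K^{j-n+1/2}\tilde I_{2n}^{1/2}\lesssim K^{j+1}.$$

Finally, $2im_{j+1}-D^j\tilde u$ is a homogeneous polynomial of weight $j+1$ in derivatives of lower order. Induction on $j$ completes the proof. ∎

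**Proposition 3.5.** *If $\sigma=-1$, then $T^*=\infty$.*

**Proof.** Suppose that $T^*<\infty$. Let $\ell=\varsigma(x)\sum_{j<n}v_j(t)x^j/j!$, where $\varsigma\in C_c^\infty(\mathbb R)$ equals one near $0$. Put $w=u-\ell\in H_0^n$. Define $\tilde u\in H^n(\mathbb R)$ to be $u$ for $x\ge0$ and $\ell$ for $x<0$.

Then $\tilde I_k=I_k+O(1)$. By Lemma 3.4 and Young's inequality,

$$\mathcal E:=1+\tilde I_0+\tilde I_{2n}\lesssim1+\|w\|^2+|\mathcal H(u)|.$$

Take $\varphi=-iw$ and $\varphi=w_t$ in (3.2), and use the phase invariance $\mathcal H'(u)(iu)=0$. This gives

$$\frac12\frac d{dt}\|w\|^2=\mathcal H'(u)(i\ell)-\langle\ell_t,w\rangle,\qquad\frac d{dt}\big(\mathcal H(u)+\langle i\ell_t,w\rangle\big)=\mathcal H'(u)\ell_t+\langle i\ell_{tt},w\rangle.$$

In $\mathcal H'(u)(i\ell)$ and $\mathcal H'(u)\ell_t$, the derivative $D^nu$ occurs only in linear terms. One integration by parts removes it and leaves bounded boundary terms. What remains are integrals over a fixed compact interval of monomials in $u$ of order less than $n$ and weight at most $2n+1$, with bounded coefficients. By Lemma 3.4 these are $O(\mathcal E)$.

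Hence $\mathcal E(t)\lesssim1+\int_0^t\mathcal E\,dt'$. By Gronwall's inequality the mass is bounded, contrary to Proposition 3.3. ∎

### 3.4. The focusing case

Put $\mu(\tau)=1+\sup_{[0,\tau]}\|u\|^2$. In each of the next two proofs we show that

$$\mu(\tau)\le\mu(\tau_0)+C+C(\tau-\tau_0)^{1/2}\mu(\tau),\qquad\tau_0\le\tau.\tag{3.10}$$

Iterating over steps of length $(2C)^{-2}$ then bounds $\mu$.

**Proposition 3.6.** *If $v_0=\dots=v_{n-2}=0$, then $T^*=\infty$.*

**Proof.** Suppose that $T^*<\infty$, and use the notation of Section 3.2 with $p=0$ and $s=n$. For a large constant $K_0$, put

$$K=K_0+\mu(\tau)+\sup_{[0,\tau]}\|D^nu\|^{2/(2n+1)},\qquad N=\sum_{a=0}^{n-1}K^{-a}\|q_{n+a}\|_{L^2(0,\tau)}.$$

Interpolation gives $\|D^ju\|\lesssim K^{j+1/2}(\mu/K)^{(n-j)/(2n)}$ for $j\le n$, and $\|D^ju\|_{L^\infty}\lesssim K^{j+1}$ for $j<n$. Hence

$$|I_k|\lesssim K^{k+1}\quad(k\le 2n),\qquad I_{2n}=\|D^nu\|^2+O\big(K^{2n+1}(\mu/K)^{1/(2n)}\big).\tag{3.11}$$

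Every nonzero variable $q_j$ now has weight at least $n$, and every unknown one has weight at least $n+1$. For $k\le2n$ the flux $J_k$ has weight at most $4n+1$, so its monomials of degree four or more contain at most one unknown.

A term outside the principal part is therefore of one of three kinds:

- a product of two unknowns of total weight at most $k+2n$;
- a bounded multiple of one unknown of weight at most $\min(k+n+1,2n)$;
- a bounded function.

Its $L^1(0,\tau)$ norm is $O\big(K^{k-2}N^2+K^{\min(k,n-1)}N+1\big)$.

Using $k=2m+1$ in (2.3), together with (3.6), we get $N^2\lesssim K^2+KN+N^2/K$. So $N\lesssim K$ if $K_0$ is large. The case $k=2n$ then gives $|I_{2n}|\lesssim K^{2n}$, and (3.11) implies $K\lesssim\mu$.

Hence $\|q_n\|_{L^2(0,\tau)}\lesssim\mu(\tau)$. Since $J_0$ has weight at most $2n+1$, we have $|J_0|\lesssim1+|q_n|$, and (3.10) follows. So the mass is bounded, contrary to Proposition 3.3. ∎

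For (1.1) with $\gamma>0$, the polynomial $\theta$ has the large real zeros $\pm1/(2\sqrt\gamma)$. Because of them, the energy and the mass do not control $\|u_x\|$ uniformly in $\gamma$. The next proof uses a different combination of the $I_k$, whose flux has a favourable sign.

**Proposition 3.7.** *For all $T,R>0$ there is $\gamma_0>0$ with the following property. If $0<\gamma\le\gamma_0$ and the data for (1.1) satisfy*

$$\|u_0\|_2+\|v_0\|_{C^1[0,T]}+\|v_1\|_{C^1[0,T]}\le R,\tag{3.12}$$

*then $T^*>T$.*

**Proof.** Let $\delta=2\sqrt\gamma\le1$, so that $\theta=2(\delta^2\zeta^4-\zeta^2)$. In this proof all constants depend only on $T$ and $R$. Put

$$U_j=D^ju(0,t),\qquad A=\delta U_2,\qquad B=\delta^2U_3,\qquad E=1+|A|+|B|.$$

*The fluxes.* Equation (1.1) and its $x$-derivative at $x=0$ give

$$\delta^2U_4-U_2=O(1+\delta|A|),\qquad\delta^2U_5-U_3=O(E).$$

By (2.4), the quadratic parts of $J_1$, $J_2$ and $J_3$ are, respectively,

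$$\begin{aligned}&2\delta^2|U_2|^2+4\delta^2\operatorname{Re}(U_3\bar U_1)+2\operatorname{Re}\big((\delta^2U_4-U_2)\bar U_0\big)-2|U_1|^2,\\ &4\delta^2\operatorname{Re}(U_3\bar U_2)+4\operatorname{Re}\big((\delta^2U_4-U_2)\bar U_1\big),\\ &2\delta^2|U_3|^2+2|U_2|^2+4\operatorname{Re}\big((\delta^2U_4-U_2)\bar U_2\big)+2\operatorname{Re}\big((\delta^2U_5-U_3)\bar U_1\big).\end{aligned}$$

The other terms of $J_k$ have degree at least four. Each has weight $k+3$, or has weight $k+5$ and carries the factor $\delta^2$. It follows that

$$\begin{aligned}\dot I_0&=O(E),&\dot I_1&=2|A|^2+O(E),\\ \dot I_2&=4\delta^{-1}\operatorname{Re}(A\bar B)+O(E),\qquad&\delta\dot I_3&=2\delta^{-1}(|A|^2+|B|^2)+O(E+\delta|A|^2).\end{aligned}$$

For $\mathcal H=2\delta^2I_4-2I_2$, integrate $\dot{\mathcal H}=\mathcal H'(u)u_t$ by parts. The interior term vanishes. The boundary terms are products of $\dot v_0$ or $\dot v_1$ with $\delta^2U_2$, $\delta^2U_3$ or bounded functions, so $\dot{\mathcal H}=O(E)$.

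Define

$$\Phi_1=\delta^2I_4-2\delta I_3+I_2=\tfrac12\mathcal H-2\delta I_3+2I_2,\qquad\Phi_2=I_1-\delta I_2.$$

Then

$$\dot\Phi_1=-\frac4\delta|A-B|^2+O(E+\delta|A|^2),\qquad\dot\Phi_2=2|A-B|^2-2|B|^2+O(E).\tag{3.13}$$

*The functionals.* The quadratic part of $\Phi_1$ is $X^2$, where $X=\|Du-\delta D^2u\|$. Put $\bar X(\tau)=\sup_{[0,\tau]}X$, and assume for the moment that

$$\delta\big(\mu(\tau)+\bar X(\tau)\big)\le1.\tag{3.14}$$

Let $g=\delta Du$ and $f=u-g$. The Hardy–Littlewood inequality $\|Du\|^2\le2\|u\|\|D^2u\|$ gives $\|g\|^2\le2\|u\|(\|g\|+\delta X)$. So $\|f\|$ and $\|g\|$ are $O(\mu^{1/2})$.

Since $\|Df\|=\|(D-\delta^{-1})g\|=X$, integrating $\partial_x|f|^2$ and $\partial_x|g|^2$ gives $\|u\|_{L^\infty}^2\lesssim\mu^{1/2}X$. Consequently

$$|\Phi_1-X^2|\lesssim\int_0^\infty\big(|u|^4+|u|^2|g|^2+\delta^2|u|^6\big)dx\lesssim\mu^{3/2}X+\mu^2.$$

An integration by parts shows that the quadratic part of $\Phi_2$ is $\langle Du-\delta D^2u,u\rangle+O(1)$. Its quartic part is $O(\delta\mu^{3/2}X)$. Hence

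$$X^2\le2\Phi_1+C\mu^3,\qquad|\Phi_2|\lesssim1+\mu^{1/2}X.$$

*Conclusion.* Let $N^2=\int_0^\tau(|A|^2+|B|^2)dt$. Integrating (3.13) gives

$$\bar X^2+\frac1\delta\int_0^\tau|A-B|^2dt\lesssim\mu^3+N+\delta N^2,\qquad N^2\lesssim\int_0^\tau|A-B|^2dt+1+N+\mu^{1/2}\bar X.$$

Insert the first estimate into the second and use $\delta\mu\le1$. This yields

$$N^2\lesssim\mu^2+N+(\mu N)^{1/2}+\delta^2N^2.$$

For small $\delta$ we conclude that $N\lesssim\mu$ and $\bar X^2\lesssim\mu^3$. Since $\dot I_0=O(E)$, inequality (3.10) holds.

Thus (3.14) implies $\mu+\bar X\le C(T,R)$. If $\delta$ is so small that (3.14) holds initially and $\delta\,C(T,R)<1$, then by continuity (3.14) holds for all $\tau<\min(T,T^*)$. The mass is bounded there, so $T^*>T$ by Proposition 3.3. ∎

## 4. The Riemann–Hilbert problem

**Theorem 4.1.** *Let $\theta$ be a real polynomial of degree $2n\ge2$, let $\sigma=\pm1$, and let $u_0,v_0,\dots,v_{n-1}$ be compatible data of any size. There is $T^*\in(0,\infty]$ with the following properties.*

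(a) *If $0<T<T^*$, there is exactly one vector $(v_n,\dots,v_{2n-1})\in C^\infty([0,T];\mathbb C^n)$ for which the global relation (2.11) holds. If $T^*\le T<\infty$, there is none.*

(b) *If $T<T^*$, the RH problem (2.9) built from this vector has a unique solution for all $x\ge0$ and $0\le t\le T$. Formula (2.10) gives the unique solution of (2.2), (3.1), and $\partial_x^ju(0,t)=v_j(t)$ for all $j<2n$.*

(c) *If $T^*<\infty$, then $\sup_{t<T^*}\|u(t)\|=\infty$.*

**Proof.** Let $u$ be the maximal solution from Section 3.1, with lifespan $T^*$. Part (c) is Proposition 3.3.

If $T<T^*$, the boundary values of $u$ satisfy (2.11), and by Theorem 2.3 no other choice of $v_n,\dots,v_{2n-1}$ does. Propositions 2.2 and 3.2 then give (b).

Suppose that $T^*\le T<\infty$ and that some smooth $v$ extending the data satisfies (2.11) on $[0,T]$. By Theorem 2.3, the boundary values of $u$ coincide with $v$ on every interval $[0,T']$ with $T'<T^*$. The flux $J_0$ has order at most $2n-1$, so $J_0(0,t)$ is bounded on $[0,T^*)$. By (2.3) the mass is bounded, which contradicts (c). ∎

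**Theorem 4.2.** *In Theorem 4.1, $T^*=\infty$ in each of the following cases:*

(a) *$\sigma=-1$, with arbitrary compatible data;*

(b) *$\sigma=1$ and $v_0=\dots=v_{n-2}=0$, with $u_0$ and $v_{n-1}$ of any size.*

*Moreover, for the focusing equation (1.1) and all $T,R>0$, we have $T^*>T$ whenever (3.12) holds and $0<\gamma\le\gamma_0(T,R)$.*

**Proof.** These are Propositions 3.5, 3.6 and 3.7. ∎

**Remark 4.3.** For the equation of [7], Theorem 4.1 says that the RH problem is determined by $u(x,0)$, $u(0,t)$ and $u_x(0,t)$ alone. Multiple zeros, zeros on the contour and infinitely many zeros of the spectral functions are all allowed. If $v_0$ vanishes for $t\ge T$, the data satisfy (3.12) and $0<\gamma\le\gamma_0(T,R)$, then applying Theorem 4.2(b) from time $T$ gives $T^*=\infty$.

## 5. Conclusions

For the FODNLS equation and every other even-order equation of the NLS hierarchy, the global relation is solvable exactly when the IBVP is solvable, and its solution is unique. The RH representation therefore needs neither additional boundary data nor hypotheses on the discrete spectrum. It holds for all time throughout the defocusing hierarchy.

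In the focusing case we proved global existence, or an arbitrarily long lifespan, under the conditions of Theorem 4.2. We have not decided whether the mass can become unbounded in finite time for the focusing equation (1.1) with fixed $\gamma$ and general $u(0,t)$. By Theorem 4.1, this is the only way in which the representation can cease to exist.

## References

[1] A. S. Fokas, A unified transform method for solving linear and certain nonlinear PDEs, Proc. R. Soc. Lond. A 453 (1997) 1411–1443.

[2] A. S. Fokas, A. R. Its, L.-Y. Sung, The nonlinear Schrödinger equation on the half-line, Nonlinearity 18 (2005) 1771–1822.

[3] A. Boutet de Monvel, A. S. Fokas, D. Shepelsky, Analysis of the global relation for the nonlinear Schrödinger equation on the half-line, Lett. Math. Phys. 65 (2003) 199–212.

[4] A. S. Fokas, The generalized Dirichlet-to-Neumann map for certain nonlinear evolution PDEs, Comm. Pure Appl. Math. 58 (2005) 639–670.

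[5] A. S. Fokas, J. Lenells, The unified method: I. Non-linearizable problems on the half-line, arXiv:1109.4935.

[6] K. Porsezian, M. Daniel, M. Lakshmanan, On the integrability aspects of the one-dimensional classical continuum isotropic biquadratic Heisenberg spin chain, J. Math. Phys. 33 (1992) 1807–1816.

[7] B. Hu, L. Zhang, Q. Li, N. Zhang, Riemann-Hilbert problem associated with the fourth-order dispersive nonlinear Schrödinger equation in optics and magnetic mechanics, arXiv:2003.13899.

[8] T. Özsarı, N. Yolcu, The initial-boundary value problem for the biharmonic Schrödinger equation on the half-line, arXiv:1802.10499.

[9] R. de A. Capistrano-Filho, M. Cavalcante, F. A. Gallego, Lower regularity solutions of the biharmonic Schrödinger equation in a quarter plane, Pacific J. Math. 309 (2020) 35–70.

[10] Y. Xie, S. Li, Lower regularity well-posedness for a higher-order Schrödinger equation with cubic nonlinearities on the half-line, arXiv:2610.02747.

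[11] B. Xia, Integrable boundary conditions for the nonlinear Schrödinger hierarchy, arXiv:2502.21052.

[12] R. Carroll, Q. Bu, Solution of the forced nonlinear Schrödinger (NLS) equation using PDE techniques, Appl. Anal. 41 (1991) 33–51.

[13] L. D. Faddeev, L. A. Takhtajan, Hamiltonian Methods in the Theory of Solitons, Springer, 1987.

[14] X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, Comm. Pure Appl. Math. 42 (1989) 895–938.

[15] D. Bilman, P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schrödinger equation, Comm. Pure Appl. Math. 72 (2019) 1722–1805.

[16] B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, Ann. of Math. 150 (1999) 1029–1057.

[17] P. Deift, E. Trubowitz, Inverse scattering on the line, Comm. Pure Appl. Math. 32 (1979) 121–251.
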